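\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[height=23.5cm,a4paper,hmargin={2.5cm,2.0cm}]{geometry}

\def\wh{\widehat}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\z{\mathbf z}
\def\n{\mathbf n}
\def\m{\mathbf m}
\def\k{\mathbf k}
\def\e{\mathbf e}
\def\q{\mathbf q}
\def\HH{\mathfrak H}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\thispagestyle{empty}

\centerline{\textbf{A short proof of sharp operator estimates in homogenization}}
\centerline{\textbf{of L\'evy-type operators with periodic coefficients}}

\bigskip
\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
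\end{center}
{\bf Abstract.}\\
Let $\A_\eps$ be the self-adjoint operator in $L_2(\R^d)$ given formally by
$$
(\A_\eps u)(\x)=\int_{\R^d}\mu(\x/\eps,\y/\eps)\,
\frac{u(\x)-u(\y)}{|\x-\y|^{d+\alpha}}\,d\y,\qquad 0<\alpha<2,
$$
where $\mu$ is measurable, symmetric, periodic in each variable, and lies between two
positive constants. Let $\A^0$ be the operator obtained by replacing $\mu$ with its mean.
Piatnitski, Sloushch, Suslina and Zhizhina estimated the norm of
$(\A_\eps+I)^{-1}-(\A^0+I)^{-1}$ by means of Floquet--Bloch theory. We give a short
elementary proof of their theorem, the same for all $\alpha$. It yields the bound
$C\eps^{\min\{\alpha,2-\alpha\}}$, with no logarithmic factor at $\alpha=1$ and with $C$
independent of $\alpha$. The exponent is sharp. The proof splits $|\z|^{-d-\alpha}$ into a
kernel with compactly supported Fourier transform, against which $\mu$ averages exactly,
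and a kernel with a small second moment.

\bigskip
\noindent\textbf{Keywords}:
L\'evy-type operators, periodic homogenization, norm resolvent convergence,
band-limited functions.

\section*{Introduction}

The subject of this note is the rate of norm resolvent convergence in periodic
homogenization of L\'evy-type operators. Our aim is to obtain this rate directly from the
weak formulation of the resolvent equation.

\subsection{Problem setup. Main result}
Fix $d\ge1$ and $0<\alpha<2$. Let $\mu(\x,\y)$ be a symmetric measurable function,
$\Z^d$-periodic in each variable, with values in $[\mu_-,\mu_+]\subset(0,\infty)$.
For $\eps>0$, let $\A_\eps$ be the self-adjoint operator in $L_2(\R^d)$ associated with the form
\begin{equation}\label{form}
a_\eps[u,v]:=\frac12\iint\mu(\x/\eps,\y/\eps)\,
\frac{(u(\x)-u(\y))\,\overline{(v(\x)-v(\y))}}{|\x-\y|^{d+\alpha}}\,d\x\,d\y,
\quad u,v\in H^{\alpha/2}(\R^d).
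\end{equation}
The effective form $a^0$ and the effective operator $\A^0$ are defined in the same way, with
$\mu$ replaced by the constant
$$
\mu^0:=\int_\Omega\int_\Omega\mu(\x,\y)\,d\x\,d\y,\qquad \Omega:=[0,1)^d .
$$
Piatnitski, Sloushch, Suslina and Zhizhina \cite[Theorem 5.1]{PSSZ} (see also \cite{PSSZ2})
proved that, for all $\eps>0$,
\begin{equation}\label{old}
\|(\A_\eps+I)^{-1}-(\A^0+I)^{-1}\|_{L_2(\R^d)\to L_2(\R^d)}\le C(d,\alpha,\mu_-,\mu_+)
\begin{cases}
\eps^\alpha, & 0<\alpha<1,\\
\eps(1+|\ln\eps|)^2, & \alpha=1,\\
\eps^{2-\alpha}, & 1<\alpha<2.
\end{cases}
\end{equation}
Their constant tends to infinity as $\alpha\to1$ and as $\alpha\to2$.

The \emph{main result} of this note, Theorem \ref{main}, is the estimate
\begin{equation}\label{new}
\|(\A_\eps+I)^{-1}-(\A^0+I)^{-1}\|_{L_2(\R^d)\to L_2(\R^d)}\le
C(d,\mu_-,\mu_+)\,\eps^{\sigma},\qquad \sigma:=\min\{\alpha,2-\alpha\}.
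\end{equation}
It holds under the same assumptions and implies \eqref{old}.

\subsection{Operator estimates in homogenization theory}
For periodic elliptic differential operators, estimates of this kind were obtained by Birman
and Suslina \cite{BSu1,BSu2}, who applied perturbation theory to the Floquet--Bloch fibres
near the bottom of the spectrum. A second route, based on correctors and on averaging over
shifts of the coefficients, is due to Zhikov and Pastukhova; see the survey \cite{ZhPas}.

The proof of \eqref{old} in \cite{PSSZ} follows the first route. The fibres are not analytic in
the quasi-momentum, so their lowest spectral projections are approximated through contour
integrals. This calls for one perturbation argument when $\alpha<1$ and another when
$\alpha\ge1$, and then for an estimate of an oscillatory integral over three regions.
We know of no other earlier proof of \eqref{old}.

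\subsection{Existing homogenization results for L\'evy-type operators}
Strong resolvent convergence of $\A_\eps$ to $\A^0$ is due to Kassmann, Piatnitski and
Zhizhina \cite{KPZ}. For $1<\alpha<2$, the spectral approach is carried further in
\cite{PSSZ3}, where correctors reduce the error to $O(\eps)$.

Two-scale expansions give rates of convergence when the coefficient and the right-hand side
have some regularity. In this way Chen, Chen, Kumagai and Wang treated Dirichlet problems
\cite{CCKW1} and higher order approximations in $\R^d$ \cite{CCKW2}. Kim, Nowak and Weidner
\cite{KNW} obtained the powers of $\eps$ from \eqref{old} for Dirichlet problems with H\"older
coefficients, with the factor $(1+|\ln\eps|)^{3/2}$ at $\alpha=1$. They also announce a proof
of their result that needs neither correctors nor regularity of the coefficient; we have not
seen that proof. The estimates in \cite{CCKW1,CCKW2,KNW} depend on smoothness of the data, so
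they are not bounds for the operator norm in $L_2$.

\subsection{Methods}
We write $|\z|^{-d-\alpha}=K_\eps(\z)+N_\eps(\z)$ with non-negative terms, where
$\wh K_\eps$ is supported in the ball $|\k|\le1/\eps$, and $N_\eps$ has second moment of order
$\eps^{2-\alpha}$. We cut off the solution of the effective equation to the same ball of
frequencies. The non-zero frequencies of an $\eps\Z^d$-periodic function have length at least
$2\pi/\eps$. Therefore, in the part of the form that contains $K_\eps$, the coefficient is
averaged \emph{with no error at all}. In the part that contains $N_\eps$ no cancellation is
needed, and the Cauchy inequality suffices. It remains to insert two test functions into the
equation for the discrepancy.

The separate tools are known. Splitting a power kernel into a smooth long-range part and a
short-range part goes back to Ewald \cite{Ew}. For representations of such kernels by dilations
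of a single function see Fefferman and de la Llave \cite{FL} and Hainzl and Seiringer \cite{HS}.
Lemma \ref{average} is a form of the Poisson summation formula. A frequency cut-off at the
scale $1/\eps$ serves as the smoothing operator in \cite{BSu2}. Short and long jumps are
separated, by a sharp cut-off in space, in \cite[\S2]{PSSZ} and \cite[\S2]{PSSZ3}, and the mean
of $\mu$ in one variable enters the correctors in \cite{CCKW1,KNW}. The final step, in which
the error in the energy norm gets squared, is a version of the Aubin--Nitsche duality argument
\cite[\S3.2]{Ci}. What is new here, to our knowledge, is the use of a non-negative band-limited
long-range kernel to make the averaging exact. No result of the papers cited above is used in
the proofs.

\subsection{Structure of the paper}
Section 1 contains the basic properties of the forms and the averaging lemma. In Section 2 we
split the kernel and estimate $a_\eps-a^0$. In Section 3 we prove \eqref{new} and show that
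the exponent $\sigma$ cannot be increased.

\subsection{Notation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm in the complex
space $L_2(\R^d)$; the symbol $\|\cdot\|$ also denotes the operator norm in this space.
Integrals with no indicated domain are over $\R^d$. The Fourier transform is
$\wh u(\k)=(2\pi)^{-d/2}\int e^{-i\langle\k,\x\rangle}u(\x)\,d\x$. Further,
$\e_1=(1,0,\dots,0)$, $\omega_d$ is the area of the unit sphere in $\R^d$,
$\gamma:=\alpha/2$, and $\sigma$ is defined in \eqref{new}. For $d=1$, ``radial'' means ``even''.

\section{L\'evy-type operators with periodic coefficients: \\ a priori estimates and exact averaging}

\subsection{Operators $\A_\eps$ and $\A^0$}
Our assumptions on the measurable function $\mu$ are
\begin{gather}
\label{mu1}
0<\mu_-\le\mu(\x,\y)=\mu(\y,\x)\le\mu_+<\infty,\quad \x,\y\in\R^d;\\
\label{mu2}
\mu(\x+\m,\y+\n)=\mu(\x,\y),\quad \x,\y\in\R^d,\ \ \m,\n\in\Z^d.
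\end{gather}
For an even measurable function $J\ge0$ and $u\in L_2(\R^d)$, the substitution $\y=\x+\z$ and
the Plancherel theorem give
\begin{equation}\label{planch}
\begin{gathered}
\frac12\iint J(\x-\y)\,|u(\x)-u(\y)|^2\,d\x\,d\y=\int V_J(\k)\,|\wh u(\k)|^2\,d\k,\\
V_J(\k):=\int(1-\cos\langle\k,\z\rangle)\,J(\z)\,d\z .
\end{gathered}
\end{equation}
If $J(\z)=|\z|^{-d-\alpha}$, then, by rotation and scaling, $V_J$ equals
$$
V(\k):=c_0|\k|^\alpha,\qquad c_0:=\int\frac{1-\cos z_1}{|\z|^{d+\alpha}}\,d\z\in(0,\infty).
$$
Thus $a_\eps[v,v]$ lies between $\mu_-\int V|\wh v|^2$ and $\mu_+\int V|\wh v|^2$. In
particular, the form \eqref{form} is non-negative and closed on $H^\gamma(\R^d)$, so $\A_\eps$
is well defined. The operator $\A^0$ is the Fourier multiplier with symbol $\mu^0V$.
We put $c_*:=\mu_-c_0$ and equip $H^\gamma(\R^d)$ with the inner product
$(u,v)_\eps:=a_\eps[u,v]+(u,v)$ and the corresponding norm $\|\cdot\|_\eps$.

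\subsection{Band-limited functions}
Let $\HH_\eps$ be the subspace of those $u\in L_2(\R^d)$ for which $\wh u(\k)=0$ when
$|\k|>1/\eps$. It is contained in every Sobolev space $H^s(\R^d)$, and it is invariant under
translations and complex conjugation. Let $\Pi_\eps$ be the orthogonal projection onto
$\HH_\eps$, and let $\Pi_\eps^\perp:=I-\Pi_\eps$. Since $\mu_-V(\k)\ge c_*\eps^{-\alpha}$ for
$|\k|>1/\eps$, we have
\begin{equation}\label{high}
\|(\A^0+I)^{-1}\Pi_\eps^\perp\|\le c_*^{-1}\eps^\alpha;\qquad
\|\Pi_\eps^\perp v\|^2\le c_*^{-1}\eps^\alpha\|v\|_\eps^2,\quad v\in H^\gamma(\R^d).
\end{equation}

Call a function $g$ \emph{slow} if $g\in L_1(\R^d)$ and $\wh g(\k)=0$ for $|\k|>2/\eps$.
The product of two functions from $\HH_\eps$ is slow, because the Fourier transform turns
products into convolutions.

\begin{lemma}\label{average}
If $p\in L_\infty(\R^d)$ is $\Z^d$-periodic and $g$ is slow, then
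$$
\int p(\y/\eps)\,g(\y)\,d\y=\int_\Omega p(\y)\,d\y\int g(\y)\,d\y .
$$
\end{lemma}

\begin{proof}
By scaling we may take $\eps=1$. The function $G(\y):=\sum_{\n\in\Z^d}g(\y+\n)$ belongs to
$L_1(\Omega)$. Its Fourier coefficients $(2\pi)^{d/2}\,\wh g(2\pi\m)$, $\m\in\Z^d$, vanish for
$\m\ne\mathbf 0$. Hence $G=\int g$ almost everywhere. It remains to note that
$\int pg=\int_\Omega pG$.
\end{proof}

\section{Estimate for the difference of the forms $a_\eps$ and $a^0$}

\subsection{Decomposition of the kernel}

\begin{lemma}\label{split}
For every $\eps>0$ there are even functions $K_\eps,N_\eps\ge0$ such that
$|\z|^{-d-\alpha}=K_\eps(\z)+N_\eps(\z)$ for $\z\ne\mathbf 0$, and
$$
K_\eps\in L_1(\R^d)\cap\HH_\eps,\qquad \int|\z|^2N_\eps(\z)\,d\z=c_1\eps^{2-\alpha}.
$$
The constant $c_1$, given by \eqref{c1}, depends only on $d$ and $\alpha$.
\end{lemma}

\begin{proof}
Fix a non-zero radial Schwartz function $\psi$, depending only on $d$, with $\wh\psi$ supported
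in the ball $|\k|\le1/2$. Then $\phi:=|\psi|^2$ is a non-negative radial Schwartz function, and
$\wh\phi$ is supported in the unit ball. The substitution $t\mapsto t/|\z|$ shows that
$$
|\z|^{-d-\alpha}=\frac1\kappa\int_0^\infty\phi(t\z)\,t^{d+\alpha-1}\,dt,\qquad
\kappa:=\int_0^\infty\phi(t\e_1)\,t^{d+\alpha-1}\,dt\in(0,\infty).
$$
Let $K_\eps(\z)$ and $N_\eps(\z)$ be the contributions of $t<1/\eps$ and of $t>1/\eps$,
respectively, to this representation. By the Fubini theorem, $K_\eps$ is integrable, and
$$
\wh K_\eps(\k)=\frac1\kappa\int_0^{1/\eps}\wh\phi(\k/t)\,t^{\alpha-1}\,dt .
$$
This function is bounded and vanishes for $|\k|>1/\eps$, so $K_\eps\in\HH_\eps$. Likewise,
with $M:=\int|\z|^2\phi(\z)\,d\z$,
\begin{equation}\label{c1}
\int|\z|^2N_\eps(\z)\,d\z=\frac M\kappa\int_{1/\eps}^\infty t^{\alpha-3}\,dt
=c_1\eps^{2-\alpha},\qquad c_1:=\frac{M}{\kappa\,(2-\alpha)} .
\end{equation}
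\end{proof}

\subsection{The short-range part}
For $v\in H^\gamma(\R^d)$ we put
\begin{equation}\label{n}
n_\eps[v]:=\frac12\iint N_\eps(\x-\y)\,|v(\x)-v(\y)|^2\,d\x\,d\y\le\mu_-^{-1}\|v\|_\eps^2 ;
\end{equation}
the inequality holds because $N_\eps(\z)\le|\z|^{-d-\alpha}$.

\begin{lemma}\label{short}
Let $\|f\|\le1$ and $u=(\A^0+I)^{-1}\Pi_\eps f$. Then $n_\eps[u]\le C_1\eps^\sigma$, where
$C_1:=c_1c_*^{-1}(1+c_*^{-1})$.
\end{lemma}

\begin{proof}
Let $|\k|\le1/\eps$. Using in turn the inequalities $1-\cos t\le t^2$, $\sigma\le2-\alpha$ and
$\sigma\le\alpha$, we get
$$
V_{N_\eps}(\k)\le c_1(\eps|\k|)^{2-\alpha}|\k|^\alpha
\le c_1(\eps|\k|)^{\sigma}|\k|^\alpha
\le c_1\eps^\sigma(1+|\k|^\alpha)|\k|^\alpha
\le C_1\eps^\sigma(1+c_*|\k|^\alpha)^2 .
$$
Since $u\in\HH_\eps$ and $(1+c_*|\k|^\alpha)|\wh u(\k)|\le|\wh f(\k)|$, the claim follows from
\eqref{planch} with $J=N_\eps$.
\end{proof}

\subsection{The long-range part. Comparison of the forms}

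\begin{proposition}\label{key}
Suppose that $\mu$ satisfies \eqref{mu1}, \eqref{mu2}. Then for all $u\in\HH_\eps$ and
$v\in H^\gamma(\R^d)$
\begin{equation}\label{keyest}
\bigl|a_\eps[u,v]-a^0[u,v]\bigr|\le\frac{\mu_+}{\mu_-}\,\|\A^0u\|\,\|\Pi_\eps^\perp v\|
+\mu_+\,n_\eps[u]^{1/2}\,n_\eps[v]^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The difference $a_\eps[u,v]-a^0[u,v]$ is given by \eqref{form} with $\mu-\mu^0$ in place of
$\mu$. We write it as $b_K+b_N$ according to the decomposition of Lemma \ref{split}. Since
$|\mu-\mu^0|\le\mu_+$, the Cauchy inequality bounds $|b_N|$ by the last term in \eqref{keyest}.

As $K_\eps$ is integrable, the terms of $b_K$ containing $\overline{v(\x)}$ and
$\overline{v(\y)}$ are separately absolutely convergent. By the symmetry of $\mu$ and $K_\eps$
they contribute equally, so
$$
b_K=\int\overline{v(\x)}\,\Bigl(\int\bigl(\mu(\x/\eps,\y/\eps)-\mu^0\bigr)\,
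K_\eps(\y-\x)\,(u(\x)-u(\y))\,d\y\Bigr)\,d\x .
$$
For fixed $\x$, the function $\y\mapsto K_\eps(\y-\x)(u(\x)-u(\y))$ is slow, because
$K_\eps\in L_1(\R^d)\cap\HH_\eps$ and $u\in\HH_\eps$. Lemma \ref{average}, applied to the inner
integral, gives
\begin{equation}\label{bK}
b_K=\int p(\x/\eps)\,h(\x)\,\overline{v(\x)}\,d\x,
\end{equation}
where
$$
p(\x):=\int_\Omega\mu(\x,\y)\,d\y-\mu^0,\qquad
h(\x):=\int K_\eps(\y-\x)\,(u(\x)-u(\y))\,d\y .
$$
Since $K_\eps$ is even and $0\le K_\eps(\z)\le|\z|^{-d-\alpha}$, we have
$\wh h=V_{K_\eps}\wh u$ and $0\le V_{K_\eps}\le V$. Hence $h\in\HH_\eps$ and
$\|h\|\le\mu_-^{-1}\|\A^0u\|$.

Now $h\,\overline{\Pi_\eps v}$ is slow, while $p$ is periodic with zero mean. By
Lemma \ref{average} once more, $v$ may be replaced by $\Pi_\eps^\perp v$ in \eqref{bK}.
As $|p|\le\mu_+$, we obtain $|b_K|\le\mu_+\|h\|\,\|\Pi_\eps^\perp v\|$, and \eqref{keyest} follows.
\end{proof}

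\section{Homogenization of L\'evy-type operators}

\subsection{Main result}

\begin{theorem}\label{main}
Suppose that $\mu$ satisfies \eqref{mu1}, \eqref{mu2}, and that $0<\alpha<2$. Then for every
$\eps>0$
\begin{equation}\label{mainest}
\|(\A_\eps+I)^{-1}-(\A^0+I)^{-1}\|_{L_2(\R^d)\to L_2(\R^d)}\le
\mathrm C\,\eps^{\min\{\alpha,\,2-\alpha\}},
\end{equation}
where $\mathrm C$ depends only on $d$, $\mu_-$ and $\mu_+$.
\end{theorem}

\begin{proof}
Denote the difference of the resolvents by $D_\eps$. Both resolvents lie between $0$ and $I$,
so $\|D_\eps\|\le1$, and we may assume that $\eps\le1$. Then $\eps^\alpha\le\eps^\sigma$.
Take $f\in L_2(\R^d)$ with $\|f\|=1$, and put
$$
u_\eps:=(\A_\eps+I)^{-1}f,\qquad u:=(\A^0+I)^{-1}\Pi_\eps f,\qquad w:=u_\eps-u .
$$
For every $v\in H^\gamma(\R^d)$ we have $(u_\eps,v)_\eps=(f,v)$ and
$a^0[u,v]+(u,v)=(f,\Pi_\eps v)$. Subtracting, we get
$$
(w,v)_\eps=(f,\Pi_\eps^\perp v)-\bigl(a_\eps[u,v]-a^0[u,v]\bigr).
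$$
Since $u\in\HH_\eps$ and $\|\A^0u\|\le1$, Proposition \ref{key} and Lemma \ref{short} yield
\begin{equation}\label{res}
|(w,v)_\eps|\le(1+\mu_+/\mu_-)\,\|\Pi_\eps^\perp v\|
+\mu_+(C_1\eps^\sigma)^{1/2}\,n_\eps[v]^{1/2}.
\end{equation}
We first take $v=w$ in \eqref{res}. By \eqref{high} and \eqref{n},
\begin{equation}\label{energy}
\|w\|_\eps\le C_2\,\eps^{\sigma/2},\qquad
C_2:=(1+\mu_+/\mu_-)\,c_*^{-1/2}+\mu_+(C_1/\mu_-)^{1/2}.
\end{equation}
Next we take $v=u$. Since $\Pi_\eps^\perp u=0$, Lemma \ref{short} gives
$|(w,u)_\eps|\le\mu_+C_1\eps^\sigma$. Therefore
$$
|(w,f)|=|(w,u_\eps)_\eps|\le\|w\|_\eps^2+|(w,u)_\eps|\le(C_2^2+\mu_+C_1)\,\eps^\sigma .
$$
Finally, $D_\eps f=w-(\A^0+I)^{-1}\Pi_\eps^\perp f$, and $D_\eps$ is self-adjoint. Hence, by
\eqref{high},
$$
\|D_\eps\|=\sup_{\|f\|=1}|(D_\eps f,f)|\le(C_2^2+\mu_+C_1+c_*^{-1})\,\eps^\sigma .
$$
This already proves \eqref{old}.

To make the constant independent of $\alpha$, it suffices to bound $1/c_0$ and $c_1/c_0$ in
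terms of $d$. Since $1-\cos t\ge t^2/4$ for $|t|\le1$, integration over the unit ball gives
$c_0\ge\omega_d/(4d(2-\alpha))$. Thus $1/c_0\le8d/\omega_d$ and, by \eqref{c1},
$c_1/c_0\le4dM/(\kappa\omega_d)$. Here $\kappa$ is a positive continuous function of
$\alpha\in[0,2]$, so it is bounded away from zero.
\end{proof}

\subsection{Sharpness of the estimate}

\begin{proposition}\label{sharp}
Let $\mu(\x,\y)=2+\cos(2\pi(x_1-y_1))$ and $0<\alpha<2$. Then there is $c=c(d,\alpha)>0$ such that
$$
\|(\A_\eps+I)^{-1}-(\A^0+I)^{-1}\|\ge c\,\eps^{\sigma},\qquad 0<\eps\le1.
$$
\end{proposition}

\begin{proof}
Here $\mu^0=2$. Put $\q:=2\pi\eps^{-1}\e_1$. By \eqref{planch}, $\A_\eps$ is the Fourier
multiplier with symbol $W:=V_J$, where $J(\z)=(2+\cos\langle\q,\z\rangle)|\z|^{-d-\alpha}$;
clearly, $0\le W\le3V$. The identity
$$
\cos s\,(1-\cos t)=\tfrac12(1-\cos(s+t))+\tfrac12(1-\cos(s-t))-(1-\cos s)
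$$
shows that $W(\k)-2V(\k)=\frac12V(\q+\k)+\frac12V(\q-\k)-V(\q)$. The symbols are continuous,
so for every $\k\in\R^d$
$$
\|(\A_\eps+I)^{-1}-(\A^0+I)^{-1}\|\ge
\frac{\bigl|\frac12V(\q+\k)+\frac12V(\q-\k)-V(\q)\bigr|}{(1+3V(\k))^2}.
$$
If $\alpha\le1$, take $\k=2\q$. The right-hand side is then
$\frac12(3^\alpha-1)V(\q)\,(1+3\cdot2^\alpha V(\q))^{-2}\ge c\,\eps^\alpha$.
If $\alpha>1$, take $\k=\e_1$. The denominator does not depend on $\eps$, and by the Taylor
formula the numerator equals $\frac12c_0\alpha(\alpha-1)\tau^{\alpha-2}$ for some $\tau$ with
$|\tau-2\pi/\eps|\le1$. This gives the lower bound $c\,\eps^{2-\alpha}$.
\end{proof}

\subsection{Concluding remarks}

1. The proof also gives an approximation in the energy norm, with no corrector. Indeed,
$\|(\A^0+I)^{-1}\Pi_\eps^\perp\|_{L_2(\R^d)\to H^\gamma(\R^d)}\le C\eps^{\alpha/2}$ for
$\eps\le1$ by the Plancherel theorem. Together with \eqref{energy} this gives
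$$
\|(\A_\eps+I)^{-1}-(\A^0+I)^{-1}\|_{L_2(\R^d)\to H^{\gamma}(\R^d)}
\le C(d,\alpha,\mu_-,\mu_+)\,\eps^{\sigma/2},\qquad 0<\eps\le1 .
$$

2. Periodicity enters the proof of Theorem \ref{main} only through Lemma \ref{average}, which
requires that the non-zero vectors of the dual lattice have length greater than $2$. Any
lattice acquires this property after a dilation, and a dilation only rescales $\eps$. Hence
\eqref{mainest} holds for an arbitrary lattice of periods, with $\mu^0$ the mean value of $\mu$
and with a constant that depends on the lattice only through the length of the shortest
non-zero dual vector. For \eqref{old}, the extension to other lattices is noted in
\cite[\S5.2]{PSSZ}.

\end{document}
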